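\documentclass[pra,twocolumn,notitlepage]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\e}{{\rm e}}
\newcommand{\dd}{{\rm d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\cT}{\mathcal T}
\newcommand{\uh}{u_{\rm hom}}

\begin{document}
\title{Van der Waals interactions in chains and lattices with correlated disorder beyond perturbation theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the van der Waals energy of dipole arrays with correlated random polarizabilities, to all orders in the coupling, with retardation and at any temperature. For a chain with Gaussian-smoothed disorder, we prove that the energy is nonmonotonic in the correlation length for every distribution of polarizabilities in the stable range. For weak disorder the extremum is unique. We obtain the exact smooth-disorder asymptote in one, two and three dimensions. We also show that the extremum can disappear on a square lattice, and that it is absent for Gaussian-generated disorder with a fixed one-site distribution.
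\end{abstract}
\maketitle

\section{Introduction}\label{sec:intro}

The van der Waals energy of a collection of molecules is not a sum over pairs, because the field of each fluctuating dipole is rescattered by all the others~\cite{Woods}. The coupled oscillator model describes this rescattering to all orders. It was solved long ago for a periodic chain~\cite{Bade} and later extended to retarded interactions~\cite{Renne,Rosa}. Discrete chains have recently been used to test the renormalization of Casimir stresses in inhomogeneous media~\cite{Horner}.

Less is known about disordered systems. Dean {\it et al.}~\cite{Dean} calculated the thermal Casimir interaction between randomly layered dielectrics. Forces have also been studied between polymers with sequence-dependent polarizabilities~\cite{Lu2015} and between slabs with frozen random charges or dipoles~\cite{Sarabadani,Lu2026}. These works concern the interaction of two separate bodies.

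The work closest to ours is that of Mualem and Poddubny~\cite{MP}, who considered the internal energy of one chain. They generated the polarizabilities by smoothing independent random numbers with a Gaussian of width $j_0$. For ten molecules, they found numerically that the binding energy gained from disorder has a single maximum near $j_0=1$. They explained it using a three-molecule cluster and an adiabatic estimate, both at second order in the electrostatic nearest-neighbor coupling. They left retardation and higher dimensions open. We know of no subsequent proof or extension of their result.

Here we treat infinite arrays with retarded coupling between all neighbors, at any temperature and without expanding in the coupling. We prove that the maximum exists in a chain for every distribution of polarizabilities below the instability threshold. We find the exact decay law at large $j_0$ in dimensions $d=1,2,3$. We prove that the maximum is unique for weak disorder in a chain at any stable coupling, and for weak coupling in $d=2,3$. Finally, we identify two situations in which there is no maximum. All results are analytical.

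Section~\ref{sec:hom} defines the model, and Sec.~\ref{sec:inhom} derives inequalities valid for each configuration. Random arrays are treated in Sec.~\ref{sec:random}, the uniqueness of the maximum in Sec.~\ref{sec:weak}, and a fixed one-site distribution in Sec.~\ref{sec:fixed}. Section~\ref{sec:summary} summarizes the results and their limits.

\section{Theoretical model}\label{sec:model}

\subsection{Homogeneous array}\label{sec:hom}

We place isotropic molecules at the points $an$ of three-dimensional space, with $n\in\mathbb Z^d$ and $d\le3$. At imaginary frequency $\xi$, molecule $n$ has polarizability $a^3\beta_nf(\xi)$, where $f=\omega_0^2/(\omega_0^2+\xi^2)$. The coupling matrix $T$ has $3\times3$ blocks $T_{nm}=fG(n-m)$, where $G(0)=0$ and
\begin{equation}\label{eq:G}
G(r)=\frac{\e^{-x}}{|r|^3}\left[2(1+x)\Pi_r-(1+x+x^2)(1-\Pi_r)\right].
\end{equation}
Here $\Pi_r$ projects on the direction of $r$, $x=\kappa|r|$ and $\kappa=\xi a/c$. The interaction free energy of $N$ molecules is~\cite{Renne,Rosa}
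\begin{equation}\label{eq:U}
U=\int\dd\mu(\xi)\,\ln\det(1-BT),\qquad B={\rm diag}(\beta_n).
\end{equation}
At zero temperature, $\dd\mu=\hbar\,\dd\xi/2\pi$ on $\xi\ge0$. At temperature $\Theta>0$, the integral means $k_B\Theta$ times the sum over Matsubara frequencies, with half weight at $\xi=0$.

Our proofs also cover the electrostatic model ($\kappa=0$) and the nearest-neighbor (NN) model, which keeps only $|r|=1$. We call the electrostatic NN chain at zero temperature the {\it minimal chain}. At second order its energy is $-\frac34E\sum_n\beta_n\beta_{n+1}$ with $E=\hbar\omega_0$, as in Ref.~\cite{MP}. We use the sign of $T$ for which head-to-tail dipoles attract. The opposite sign printed in Eq.~(1) of Ref.~\cite{MP} makes no difference for NN coupling or at second order.

The operator $T$ is bounded, with $\|T\|\le24f$. For NN coupling this follows from the row sums. In general, set $a=1$ and spread each dipole $p_n$ uniformly over a ball of radius $1/2$. The continuum coupling has the Fourier symbol $-4\pi(\kappa^2+k\otimes k)/(\kappa^2+k^2)$, so its quadratic form lies between $-24\sum|p_n|^2$ and $0$. So does the sum of the self-terms. By the mean value property of $\nabla^2-\kappa^2$, the remaining terms equal $\sum p_nG(n-m)p_m$ times a factor not less than one. This gives the bound.

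The threshold $\beta_c$ of the polarization instability is given by $\beta_c^{-1}=\sup_\xi\sup{\rm spec}\,T$. We assume throughout that
\begin{equation}\label{eq:stable}
0\le\beta_n\le\beta_+,\qquad \lambda\equiv\beta_+/\beta_c<1 .
\end{equation}
For a chain, $\beta_c=1/[4\zeta(3)]\approx0.208$, or $1/4$ with NN coupling. The energy per molecule of the infinite homogeneous array is
\begin{equation}
\uh(\beta)=\int\dd\mu\int_q\tr\ln[1-\beta\hat T(q)].
\end{equation}
A hat denotes the lattice Fourier transform, $\int_q$ is the Brillouin zone average, and $\tr$ acts on polarizations.

In a chain the polarizations decouple. The couplings at distance $k\ge1$ are $J_k$ (longitudinal) and $-J_k^\perp$ (transverse), where $x=\kappa k$ and
\begin{equation}\label{eq:J}
J_k=\frac{2f(1+x)\e^{-x}}{k^3},\quad
J_k^\perp=\frac{f(1+x+x^2)\e^{-x}}{k^3}.
\end{equation}
Both are positive combinations of the functions $k^{-l}\e^{-\kappa k}$ with $l=1,2,3$. Each therefore has the form
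\begin{equation}\label{eq:moment}
\int_{[0,1)}z^{k-1}\dd\nu(z),\qquad \dd\nu\ge0 .
\end{equation}
For NN coupling, $\nu$ is concentrated at $z=0$.

\subsection{Inhomogeneous array}\label{sec:inhom}

For arbitrary $\beta_n$ we introduce the screened coupling
\begin{align}
W&=T(1-BT)^{-1}=T+TBW\nonumber\\
&=T+TB^{1/2}(1-B^{1/2}TB^{1/2})^{-1}B^{1/2}T.\label{eq:W}
\end{align}
It is real and symmetric, and $\|W\|\le Kf$. Here and below, $K$ denotes constants that depend only on $\beta_+$ and on the parameters $d,a,\omega_0,\Theta$.

Let a dot denote a derivative with respect to any parameter on which $B$ depends. Then $\dot W=W\dot BW$. Since $\partial U/\partial\beta_m=-\int\dd\mu\tr W_{mm}$, we obtain
\begin{equation}\label{eq:H}
-\frac{\partial^2U}{\partial\beta_m\partial\beta_n}=H_{mn}
\equiv\int\dd\mu\,\tr(W_{mn}W_{mn}^{\mathsf T})\ge0 .
\end{equation}
This sign is a differential form of the classical Koteljanskii inequality for determinants~\cite{HJ}. The last expression defines $H_{mn}$ in infinite arrays as well.

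The response to smoothing will be governed by
\begin{equation}
L=\sum_{|e|=1}(H_{e0}-H_{00}).
\end{equation}
In any dimension $W=T+O(\beta_+f^2)$, so $L$ is uniformly positive for small $\beta_+$. In a chain no smallness is needed. We now prove that {\it every configuration of a chain satisfying Eq.~\eqref{eq:stable} obeys}
\begin{equation}\label{eq:key}
L\ge\frac{14}{9}(1-\lambda)\int\dd\mu\,J_1^2>0 .
\end{equation}

Fix a frequency and a polarization. Put $w_m=W_{m0}$ and $A=1+\beta_0w_0$. The sequence $w_m$ is square summable, and Eq.~\eqref{eq:W} gives
\begin{equation}\label{eq:column}
w_m=AT_{m0}+\sum_{k\ne0}T_{mk}\beta_kw_k .
\end{equation}
The contribution to $L$ is $w_1^2+w_{-1}^2-2w_0^2$.

{\it Transverse polarization.} The function $(1+x+x^2)\e^{-x}$ rises from $1$ to $3/\e$ on $[0,1]$ and then decreases. Hence
\[
2\beta_+\sum_{k\ge1}J_k^\perp\le\frac{3}{2\e}<0.56,\quad
\frac{J_k^\perp}{J_1^\perp}\le\frac3{8\e}<0.14
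\]
for $k\ge2$. Let $M=\max_{m\ne0}|w_m|$. Equation~\eqref{eq:column} at $m=0$ gives $|w_0|\le0.56M$. At $m=1$ it gives $|A|J_1^\perp\le1.56M$. For $|m|\ge2$ it then gives
\[
|w_m|\le(0.14\times1.56+0.56)M\le0.8M .
\]
Thus $M$ is attained at $m=\pm1$, and $2w_0^2\le M^2\le w_1^2+w_{-1}^2$. The transverse contributions are nonnegative.

{\it Longitudinal polarization.} Put $\tau=2\sum_{k\ge1}J_k$, $p_{\pm k}=J_k/\tau$ and $p_0=0$. Then $\sum_kp_k=1$ and $\tau\beta_k\le\lambda$. The Neumann series for $W$ has nonnegative terms, so $w_m\ge T_{m0}\ge0$ and $A\ge1$. The numbers $h_m=w_m/(\tau A)$ satisfy
\begin{equation}\label{eq:h}
h_m=p_m+\sum_{k\ne0}p_{m-k}\,\tau\beta_kh_k .
\end{equation}
At a site where $h_m$ is largest, $h_m\le p_m+(1-p_m)\lambda h_m$. Therefore all $h_m\le1$. Define $\tilde h=(h_1+h_{-1})/2$ and
\[
z_k=1-\tfrac12\tau(\beta_kh_k+\beta_{-k}h_{-k})\ge0,\qquad k\ge1 .
\]
Equation~\eqref{eq:h} yields
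\begin{equation}\label{eq:two}
\begin{split}
1-h_0&=\sum_{k\ge1}2p_kz_k,\\
1-\tilde h&=\sum_{k\ge1}(p_{k-1}+p_{k+1})z_k .
\end{split}
\end{equation}

We compare these sums using $\chi=2p_2/(p_1+p_2)$. Since $k^3p_k$ is nonincreasing, $\chi\le2/9$. For the same reason, $P=\sum_{k\ge2}p_k$ satisfies $p_2\le P\le8[\zeta(3)-1]p_2\le2p_2$. We claim that
\begin{align}
2p_k-\chi(p_{k-1}+p_{k+1})&\ge0\qquad(k\ge2),\label{eq:c1}\\
2p_1-\chi p_2&\ge1-\chi .\label{eq:c2}
\end{align}
Both are immediate for NN coupling, where $\chi=0$. Otherwise, Eq.~\eqref{eq:moment} and the Cauchy--Schwarz inequality show that $p_k$ is log-convex for $k\ge1$. Hence $p_{k-1}\le p_kp_1/p_2$, which together with $p_{k+1}\le p_k$ gives Eq.~\eqref{eq:c1}. Using $2p_1+2P=1$, Eq.~\eqref{eq:c2} reduces to $p_1(2p_2-P)+p_2(P-p_2)\ge0$, which holds by the bounds on $P$.

Equations \eqref{eq:two}--\eqref{eq:c2} now give
\[
1-h_0-\chi(1-\tilde h)\ge(1-\chi)z_1\ge(1-\chi)(1-\lambda\tilde h).
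\]
Thus $0\le h_0\le[1-\frac79(1-\lambda)]\tilde h$, and
\[
w_1^2+w_{-1}^2-2w_0^2\ge\tfrac{14}9(1-\lambda)\Big(\frac{w_1+w_{-1}}2\Big)^2 .
\]
Since $w_{\pm1}\ge J_1$, this proves Eq.~\eqref{eq:key}.

\subsection{Array with random coupling}\label{sec:random}

Let $b_n\in[0,\beta_+]$ be independent and identically distributed, with mean $\bar\beta$ and variance $\sigma^2>0$. Their distribution is otherwise arbitrary. Put $\eta_n=b_n-\bar\beta$, and let $\Delta$ be the supremum of $|\eta_n|$. The infinite-array version of the disorder of Ref.~\cite{MP} is
\begin{equation}\label{eq:filter}
\beta_n=\bar\beta+\sum_mg_{n-m}\eta_m,\qquad
g_n=\frac{\eps^{|n|^2}}{\sum_m\eps^{|m|^2}},
\end{equation}
where $\eps=\e^{-t}$ and $t=1/(2j_0^2)$. The covariance of $\beta_n$ is $\sigma^2C(r)$ with $C(r)=\sum_ng_ng_{n+r}$. We write $v=C(0)$. The binding energy gained from disorder, per molecule, is
\begin{equation}
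D(j_0)=\uh(\bar\beta)-u,\qquad u=\lim_{N\to\infty}\langle U\rangle/N ,
\end{equation}
where the limit is taken over cubes. Our main result is the following.

\medskip\noindent
{\bf Result 1.} {\it For $d=1,2,3$ and every distribution of $b_n$ with $\beta_+<\beta_c$, the gain $D$ is nonnegative. It is strictly decreasing at large $j_0$, with
\begin{equation}\label{eq:tail}
D(j_0)=\frac{\sigma^2|\uh''(\bar\beta)|}{2(2\sqrt\pi j_0)^d}\,[1+o(1)].
\end{equation}
For $d=1$, it is strictly increasing at small $j_0$, so its maximum lies at $0<j_0<\infty$. The same holds for $d=2,3$ if $\beta_+$ is small enough.}
\medskip

{\it Infinite array.} For stationary random operators we use the trace per site, $\cT(X)=\langle\tr X_{00}\rangle$. It is cyclic~\cite{PF}, and it obeys H\"older's inequality with the norms $\|X\|_p=(\cT|X|^p)^{1/p}$~\cite{FK}. We have
\begin{equation}\label{eq:du}
u=\int\dd\mu\,\cT\ln(1-BT),\quad
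\dot D=\int\dd\mu\,\cT(W\dot B).
\end{equation}
Indeed, $G(r)$ is square summable, so the part of $T$ joining a cube to its exterior has squared Hilbert--Schmidt norm $o(N)$. The averaged trace per site of $(BT)^k$ in the cube therefore tends to $\cT[(BT)^k]$. All spectra lie in $[-24\beta_+,\lambda]$, where $\ln(1-x)$ is a uniform limit of polynomials. The frequency integrand is bounded by $Kf$. This gives the first formula, and cyclicity gives the second.

{\it Small correlation length.} We use the zero-bias identity of Goldstein and Reinert~\cite{GR},
\[
\langle\eta F(\eta)\rangle=\sigma^2\langle F'(\eta^*)\rangle .
\]
Here $\eta^*$ has density $\langle\eta\,1_{\eta>x}\rangle/\sigma^2$, which is supported between the extreme values of $\eta$. By stationarity,
\[
\cT(W\dot B)=\sum_m\dot g_m\langle\eta_0\tr W_{mm}\rangle .
\]
Since $\partial\beta_n/\partial\eta_0=g_n$, we obtain the exact relation
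\begin{equation}\label{eq:exact}
\dot D=\sigma^2\sum_{m,n}\dot g_m\langle H_{mn}\rangle_*\,g_n .
\end{equation}
The star means that $\eta_0$ is replaced by an independent copy of $\eta^*$. This preserves Eq.~\eqref{eq:stable}.

Integrating Eq.~\eqref{eq:exact} along the path $sg$, $0\le s\le1$, and using Eq.~\eqref{eq:H}, we find $D\ge0$. Next, $g$ is a smooth function of $\eps\in[0,1)$ in the $\ell^1$ norm, so $D$ is smooth too. At $\eps=0$ we have $g_n=\delta_{n0}$ and $\partial_\eps g_n=\sum_{|e|=1}(\delta_{ne}-\delta_{n0})$. Hence
\begin{equation}\label{eq:slope}
\partial_\eps D\big|_{\eps=0}=\sigma^2\langle L\rangle_* .
\end{equation}
The initial increase now follows from Sec.~\ref{sec:inhom}. For an electrostatic chain at zero temperature, the slope is at least $\frac79E\sigma^2(1-\beta_+/\beta_c)$.

{\it Expansion around the mean.} Let $\bar W$ and $H(m-n)$ be the values of $W$ and $H_{mn}$ at $B=\bar\beta$. Note that
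\begin{equation}\label{eq:sumrule}
\sum_rH(r)=\int\dd\mu\,\cT(\bar W^2)=-\uh''(\bar\beta)>0 .
\end{equation}
With $Y=B-\bar\beta$, the resolvent identity gives
\[
W=\bar W+\bar WY\bar W+\bar WYWY\bar W .
\]
We insert this in Eq.~\eqref{eq:du}. The first term averages to zero, and we find $D=D_2+R$, where
\begin{align}
D_2&=\frac{\sigma^2}2\sum_rH(r)C(r)=\frac{\sigma^2}2\int_q\hat H\hat g^2,\label{eq:D2}\\
\dot R&=\int\dd\mu\,\cT(\bar WYWY\bar W\dot Y).\label{eq:R}
\end{align}
The term $D_2$ contains all orders in $\bar\beta$. Independence gives $\langle Y_0^4\rangle\le3\Delta^2\sigma^2v^2$ and $\langle\dot Y_0^2\rangle=\sigma^2\|\dot g\|_2^2$. By H\"older's inequality with exponents $4,4,2$,
\begin{equation}\label{eq:Rbound}
|\dot R|\le K\Delta\sigma^2v\|\dot g\|_2,\qquad |R|\le K\Delta\sigma^2v^{3/2}.
\end{equation}
The second bound follows from the first by integration along $sg$.

{\it Large correlation length.} Put $\vartheta(t,q)=\sum_{k\in\mathbb Z}\e^{-tk^2}\cos kq$. Then $\hat g=\prod_i\gamma(t,q_i)$, where Jacobi's triple product gives
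\begin{equation}\label{eq:gamma}
\gamma=\frac{\vartheta(t,q)}{\vartheta(t,0)}=\prod_{k\ge1}\Big(1-y_k\sin^2\frac q2\Big)
\end{equation}
with $y_k=\cosh^{-2}[(k-\frac12)t]$. Each $y_k$ decreases with $t$. Therefore
\begin{equation}\label{eq:V}
V\equiv\frac{\gamma_t}{\gamma}=\sum_{k\ge1}\frac{|\partial_ty_k|\sin^2(q/2)}{1-y_k\sin^2(q/2)}
\end{equation}
vanishes at $q=0$ and is strictly increasing on $[0,\pi]$. A subscript $t$ denotes a derivative. In particular, $v=\int_q\hat g^2$ is strictly decreasing in $j_0$, and
\begin{equation}\label{eq:S}
S(j_0)\equiv\frac2{\sigma^2}\frac{\dd D_2}{\dd v}
=\frac{\int_q\hat H\,\partial_t\hat g^2}{\int_q\partial_t\hat g^2}
\end{equation}
is an average of $\hat H$ with a nonnegative weight.

For large $j_0$, Poisson summation gives
\[
C(r)=(2\sqrt\pi j_0)^{-d}\e^{-|r|^2/4j_0^2}\big[1+O(\e^{-\pi^2j_0^2})\big],
\]
and the derivative of the error is also exponentially small. Hence $C(r)/v\to1$ and $\dd C(r)/\dd v\to1$ for each $r$. Both ratios are averages of $\cos(q\cdot r)$, so their moduli are at most one. By dominated convergence and Eq.~\eqref{eq:sumrule}, both $2D_2/(\sigma^2v)$ and $S$ tend to $|\uh''(\bar\beta)|$. Together with Eq.~\eqref{eq:Rbound}, this proves Eq.~\eqref{eq:tail}.

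Finally, $\sqrt v\,\|\partial_\eps g\|_2\le K|\partial_\eps v|$ for all $\eps\in[0,1)$. On compact intervals this holds because $\partial_\eps v<0$, with $\partial_\eps v=-4d$ at $\eps=0$. At large $j_0$ it holds because $\|\partial_{j_0}g\|_2=O(\sqrt v/j_0)$ and $\partial_{j_0}v\sim-vd/j_0$. Thus, uniformly in $j_0$,
\begin{equation}\label{eq:master}
\left|\frac2{\sigma^2}\frac{\dd D}{\dd v}-S(j_0)\right|\le K\Delta\sqrt v .
\end{equation}
So $\dd D/\dd v>0$ at large $j_0$, which completes the proof of Result~1.

{\it Comparison with the minimal chain.} The adiabatic estimate of Ref.~\cite{MP} is $D\approx\frac34E\sigma^2v$. By Eq.~\eqref{eq:tail}, the exact coefficient of $\sigma^2v$ is
\begin{equation}
\tfrac12|\uh''|=E\left(\tfrac34+\tfrac{405}{32}\bar\beta^2+\dots\right).
\end{equation}
This follows by expanding the zero-point energies $\frac12E\sqrt{1-\bar\beta\hat G}$, with $\hat G=4\cos q$ once and $\hat G=-2\cos q$ twice. All terms are positive, so at $\bar\beta=0.1$ the exact coefficient exceeds the estimate by more than $16\%$.

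Reference~\cite{MP} also observed a nonzero gain at $j_0\to0$ and suggested either higher orders or distant neighbors as its cause. Higher orders already suffice. In the minimal chain, $H_{00}=\frac{45}{32}E(\beta_1+\beta_{-1})^2+O(E\beta_+^4)$. Integrating Eq.~\eqref{eq:exact} along $sg$ gives
\begin{equation}
D(0)=\tfrac{45}{64}E\sigma^2(4\bar\beta^2+\sigma^2)+O(E\sigma^2\beta_+^4).
\end{equation}

\subsection{Array with weakly random coupling}\label{sec:weak}

For narrow distributions we can determine the shape of the whole curve.

\medskip\noindent
{\bf Result 2.} {\it Let either $d=1$ and $0\le\beta_*<\beta_c$, or $d=2,3$ and $\beta_*=0$. There is $\Delta_0>0$ such that, for every distribution with $b_n\ge0$ and $|b_n-\beta_*|\le\Delta_0$, the function $D(j_0)$ has exactly one stationary point in $0<j_0<\infty$. It is a nondegenerate maximum.}
\medskip

The case $\beta_*=0$ describes weak coupling with arbitrary relative disorder $\sigma/\bar\beta$. The proof rests on showing that $D_2$ is a strictly concave function of $v$.

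{\it Shape of the kernel.} Call a function of $q$ {\it bell-shaped} if it is even in each $q_i$ and nonincreasing in each $q_i\in[0,\pi]$. The convolution of two bounded bell-shaped functions is bell-shaped. Indeed, in one variable each is a constant plus a positive mixture of indicators of centered arcs, and the overlap of two arcs does not grow with the distance between their centers. In several variables we apply this to one coordinate and integrate over the others.

We claim that $\hat H$ is bell-shaped in three cases.

(i) {\it A chain with any $\bar\beta<\beta_c$.} By Eq.~\eqref{eq:moment}, each polarization has
\[
\pm\hat T(q)=2\int\frac{\cos q-z}{1-2z\cos q+z^2}\,\dd\nu(z).
\]
The integrand increases with $\cos q$. The symbol $\hat T/(1-\bar\beta\hat T)$ of $\bar W$ increases with $\hat T$, so it is bell-shaped up to a sign. Its convolution with itself is bell-shaped. Summing over polarizations and frequencies gives $\hat H$.

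(ii) {\it A NN lattice with any $\bar\beta<\beta_c$.} The Cartesian polarizations decouple, with $\hat T=\sum_ia_i\cos q_i$. Shifts of $q_i$ by $\pi$ make all $a_i$ positive and leave $\bar W(r)^2$ unchanged. The argument in (i) then applies.

(iii) {\it All neighbors, any $d$, and $\bar\beta=0$.} Here $H(0)=0$, and for $r\ne0$
\[
H(r)=\int\dd\mu\,\frac{f^2\e^{-2x}}{|r|^6}(6+12x+10x^2+4x^3+2x^4).
\]
Negative powers of $|r|$ and the function $\e^{-2\kappa|r|}$ are positive mixtures of Gaussians $\e^{-s|r|^2}$, and so are their products. Thus $\hat H$ is a positive mixture of the functions $\prod_i\vartheta(s,q_i)-1$. These are bell-shaped by Eq.~\eqref{eq:gamma}.

In all three cases $\hat H$ is continuous, because $H(r)$ is summable. It is not constant, because $\bar W$ is not site-diagonal.

{\it Shape of the weight.} We next show that $\gamma_{tt}/\gamma_t$ is nondecreasing in $q\in(0,\pi]$. We use the theorem of Karlin and McGregor~\cite{KM}: the transition density of a one-dimensional diffusion satisfies $\det[\mathcal P_t(x_i,q_l)]\ge0$ for increasing sequences $x_i$ and $q_l$. The idea of transferring such positivity from space to time is due to Karlin~\cite{Karlin}. For Brownian motion reflected at $0$ and $\pi$,
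\begin{align*}
\pi\mathcal P_t(x,q)&=\tfrac12[\vartheta(t,q-x)+\vartheta(t,q+x)]\\
&=\vartheta+\tfrac12x^2\vartheta_t+\tfrac1{24}x^4\vartheta_{tt}+O(x^6).
\end{align*}
Take $(x_1,x_2,x_3)=(s,2s,3s)$ and let $s\to0$. The coefficient of $s^6$ in the determinant is a positive multiple of $\det[\vartheta,\vartheta_t,\vartheta_{tt}]$, evaluated at the three points $q_l$. This determinant is therefore nonnegative. Replacing $\vartheta$ by $\gamma$ divides it by $\vartheta(t,0)^3$.

Choose the points $0<q<q'$. At the first of them $(\gamma,\gamma_t,\gamma_{tt})=(1,0,0)$, so
\[
\gamma_t(q)\gamma_{tt}(q')-\gamma_t(q')\gamma_{tt}(q)\ge0 .
\]
Since $\gamma_t>0$ for $q>0$, this is the required monotonicity.

{\it Concavity.} By lattice symmetry, Eq.~\eqref{eq:S} is the average of $\hat H$ over $[0,\pi]^d$ with the product weight $\gamma(q_1)\gamma_t(q_1)\prod_{i\ge2}\gamma(q_i)^2$. Its derivative is a covariance with respect to this weight,
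\[
\partial_tS={\rm Cov}\Big(\hat H,\ V(q_1)+\frac{\gamma_{tt}}{\gamma_t}(q_1)+2\sum_{i\ge2}V(q_i)\Big).
\]
The second argument is a sum of strictly increasing functions of the separate coordinates. By Chebyshev's inequality, each has nonpositive covariance with a bell-shaped $\hat H$. At least one covariance is negative, since $\hat H$ is continuous and not constant. In cases (i)--(iii) we conclude that
\begin{equation}\label{eq:concave}
\frac{\dd S}{\dd j_0}>0,\qquad\frac{\dd^2D_2}{\dd v^2}<0\qquad(0<j_0<\infty).
\end{equation}
For $|e|=1$, the end values are
\begin{equation}\label{eq:ends}
S(0)=H(0)-H(e),\qquad S(\infty)=|\uh''(\bar\beta)| .
\end{equation}
The first follows from $C(0)=1-4d\eps+O(\eps^2)$ and $C(e)=2\eps+O(\eps^2)$, the other $C(r)$ being $O(\eps^2)$. Thus $D_2$ has a single maximum if $H(e)>H(0)$, and is strictly decreasing in $j_0$ otherwise.

{\it Finite disorder.} Let $S_*$ be the function $S$ at $\bar\beta=\beta_*$. Under the assumptions of Result~2, Sec.~\ref{sec:inhom} gives $S_*(0)<0$. Hence $S_*$ has exactly one zero, has positive derivative there, and is bounded away from zero outside any neighborhood of it.

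Moving $\bar\beta$ by at most $\Delta_0$ changes $H(r)$ by $O(\Delta_0)$ in the $\ell^1$ norm. Also $\Delta\le2\Delta_0$. By Eq.~\eqref{eq:master}, the function $(2/\sigma^2)\,\dd D/\dd v$ is then uniformly within $O(\Delta_0)$ of $S_*$.

The same holds for its derivative on a compact neighborhood of the zero. To see this, differentiate Eq.~\eqref{eq:R} once more. Every term has at least three factors among $Y,\dot Y,\ddot Y$. We bound two of them in the norm $\|\cdot\|_2$, by $O(\sigma)$ each, and the others in operator norm, by $O(\Delta)$. This gives $\ddot R=O(\Delta_0\sigma^2)$. For small $\Delta_0$, the derivative $\dd D/\dd v$ therefore has exactly one zero, and this zero is simple. Result~2 is proved.

{\it Position of the maximum.} For the weakly coupled minimal chain, Eq.~\eqref{eq:D2} becomes
\begin{equation}\label{eq:closed}
D_2=\frac{3E\sigma^2}{2}\,
\frac{\eps+\eps^5+\eps^{13}+\dots}{(1+2\eps+2\eps^4+2\eps^9+\dots)^2}.
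\end{equation}
The derivative $\eps\,\partial_\eps\ln D_2$ is about $+0.01$ at $\eps=0.40$ and $-0.01$ at $\eps=0.41$. The maximum is thus at $j_0\approx0.74$, with height about $0.18E\sigma^2$.

{\it Square lattice.} Equation~\eqref{eq:key} does not extend to all stable couplings in higher dimensions. Consider the electrostatic NN square lattice at any $\Theta>0$, for which $\beta_c=1/6$. As $\bar\beta\to1/6$, all contributions to $H$ stay bounded except those of the two in-plane polarizations at $\xi=0$.

After the shift used in (ii), one of them has $\hat T=4c_1+2c_2$ with $c_i=\cos q_i$. The other is its mirror image. Let $w_0,w_1,w_2$ be the values of $\bar W$ for the first one at $r=(0,0),(1,0),(0,1)$. With $Q=1-\bar\beta(4c_1+2c_2)$,
\[
w_{1,2}=\frac1{\bar\beta}\int_q\frac{c_{1,2}}Q,\qquad w_0=\bar\beta(4w_1+2w_2).
\]
Write $w_{1,2}=m\pm y$. The mean $m$ diverges logarithmically to $+\infty$. Let $Q'$ be $Q$ with $c_1$ and $c_2$ exchanged. Symmetrization gives
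\[
2y=\int_q\frac{(c_1-c_2)^2}{QQ'},
\]
which has a finite positive limit. The two polarizations contribute to $S(0)$ the amount $k_B\Theta/2$ times
\[
2w_0^2-w_1^2-w_2^2=\tfrac43my+O(1)\to+\infty .
\]
So $S(0)>0$ for $\bar\beta$ close to $\beta_c$. By Eqs.~\eqref{eq:concave} and \eqref{eq:master}, $D(j_0)$ is then strictly decreasing for all sufficiently narrow distributions.

\subsection{Array with a fixed distribution of coupling}\label{sec:fixed}

Increasing $j_0$ in Eq.~\eqref{eq:filter} both strengthens the correlations and narrows the distribution of each $\beta_n$. To separate these effects, let $\beta_n=\psi(X_n)$. Here $X_n$ is a stationary centered Gaussian field with unit variance and correlation function $\rho(r)$, and $\psi$ is a nondecreasing function with values in $[0,\beta_+]$. Any one-site distribution can be obtained in this way, and it does not depend on $\rho$.

\medskip\noindent
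{\bf Result 3.} {\it For $d=1,2,3$ and any $\beta_+<\beta_c$, the gain $D$ does not decrease when $\rho(r)$ is increased pointwise at fixed $\psi$. Moreover, every stationary disorder, Gaussian-generated or not, satisfies
\begin{equation}\label{eq:bound}
D\le\uh(\bar\beta)-\langle\uh(\beta_0)\rangle .
\end{equation}
At a fixed one-site distribution, equality is approached whenever $\langle|\beta_n-\beta_0|\rangle\to0$ for every $n$.}
\medskip

For the first statement we use the Gaussian interpolation of Slepian and Kahane~\cite{Slepian}. Let $\tilde\rho\ge\rho$, and let $X$ have correlation function $(1-s)\rho+s\tilde\rho$. For smooth $\psi$ and finite $N$, Gaussian integration by parts and Eq.~\eqref{eq:H} give
\begin{multline*}
\frac{\dd\langle U\rangle}{\dd s}=-\frac12\sum_{m\ne n}(\tilde\rho-\rho)(m-n)\\
\times\langle\psi'(X_m)\psi'(X_n)H_{mn}\rangle\le0 .
\end{multline*}
We integrate over $s$, pass to general $\psi$ by bounded convergence, divide by $N$ and let $N\to\infty$.

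For Eq.~\eqref{eq:bound} we use the Lorentz--Tchen inequality~\cite{Tchen}. If a smooth function $F$ has nonnegative mixed second derivatives and $\beta_1,\dots,\beta_N$ are bounded and identically distributed, then
\[
\langle F(\beta_1,\dots,\beta_N)\rangle\le\langle F(\beta_1,\dots,\beta_1)\rangle .
\]
By Eq.~\eqref{eq:H} it applies to $F=-U$, and it gives $u\ge\langle\uh(\beta_0)\rangle$.

Finally, suppose $\langle|\beta_n-\beta_0|\rangle\to0$ for every $n$. Then $\langle\|(B-\beta_0)\varphi\|^2\rangle\to0$ for each fixed square-summable $\varphi$. Replacing the factors $B$ by $\beta_0$ one at a time, starting from the right, we find $\cT[(BT)^k]\to\langle\beta_0^k\rangle\tr(T^k)_{00}$. Polynomial approximation in Eq.~\eqref{eq:du} gives $u\to\langle\uh(\beta_0)\rangle$, which completes the proof.

For example, take $\rho=\e^{-|r|^2/4j_0^2}$, or the power law $\rho=(1+|r|^2/j_0^2)^{-\alpha}$ with $\alpha>0$. Then $D$ rises monotonically with $j_0$ to the right-hand side of Eq.~\eqref{eq:bound}. At lowest order in the minimal chain, this value is $\frac34E(\langle\beta_0^2\rangle-\bar\beta^2)$, the adiabatic estimate of Ref.~\cite{MP}. Completed to all orders, that estimate is a sharp upper bound.

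\section{Conclusions}\label{sec:summary}

We have proved that the nonmonotonic dependence on the correlation length found in Ref.~\cite{MP} holds in infinite chains for every distribution in the stable range, with all neighbors, retardation and temperature included. The gain in binding energy decays as $j_0^{-d}$, with the exact coefficient in Eq.~\eqref{eq:tail}. Its maximum is unique for weak disorder in a chain and for weak coupling in two and three dimensions. The maximum can disappear on a strongly coupled NN square lattice. It is also absent for Gaussian-generated disorder with a fixed one-site distribution, which ties the descending branch to the narrowing of the distribution under smoothing.

Of the two parameter sets in Ref.~\cite{MP}, the uniform distribution with $\bar\beta=0.1$ and $\sigma=0.05$ lies within $[0.013,0.187]$ and is covered by Result~1. The one with $\sigma=0.1$ includes negative values and values above $\beta_c$, and is not covered. We have not computed the width $\Delta_0$ in Result~2. Whether the maximum in a chain is unique for every broad stable distribution remains open.

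\end{document}
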